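\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\def\defn#1{{\sf #1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Wt}{\widetilde W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}

\title[Reflection factorizations of arbitrary elements]{Hurwitz orbits of reflection factorizations of arbitrary elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Coxeter groups in which the Hurwitz orbit of every reflection factorization is determined by its product, the subgroup it generates, and its multiset of conjugacy classes in that subgroup. They are the direct products of finite and affine Coxeter groups. The finite case proves a conjecture of Lewis. In every Coxeter group these invariants suffice for parabolic Coxeter elements, which extends a theorem of Wegener and Yahiatene.
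\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank and $T$ its set of reflections. A \defn{reflection factorization} of $w\in W$ is a tuple $X=(t_1,\ldots,t_m)\in T^m$ with product $w$. The braid group permutes these tuples by the \defn{Hurwitz action}
\[
\sigma_i(\ldots,t_i,t_{i+1},\ldots)=(\ldots,t_it_{i+1}t_i,\,t_i,\ldots).
\]
We call two tuples in one orbit \defn{equivalent} and write $X\sim Y$. The action preserves the subgroup $H=\langle X\rangle$ and the multiset of $H$-conjugacy classes of the entries. We say that these two invariants are \defn{complete for $w$} if any two reflection factorizations of $w$ on which they agree are equivalent.

The reduced factorizations of a Coxeter element form a single orbit, by Deligne and Bessis \cite{Bes03} for finite $W$ and by Igusa and Schiffler \cite{IS10} in general. Lewis and Reiner \cite{LR16} treated factorizations of any length in finite groups, and the finiteness assumption was then removed.

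\begin{theorem}[Wegener--Yahiatene, {\cite[Theorem 1.2]{WY19}}]\label{thm:WY}
In any Coxeter group of finite rank, the Hurwitz orbit of a reflection factorization of a Coxeter element is determined by its multiset of conjugacy classes.
\end{theorem}

Lewis conjectured that in a finite Coxeter group the two invariants are complete for every element (\cite[Section 5]{Lew20}, \cite[Conjecture 1]{DL22}). This is known for dihedral groups by Berger \cite{Ber11}, for parabolic quasi-Coxeter elements by Douvropoulos and Lewis \cite{DL22}, and in types $A$, $B$ and $D$ by Wegener \cite{Weg26b}, who also reduced the six exceptional types to a finite problem. In affine groups there are results on reduced factorizations, for parabolic quasi-Coxeter elements \cite{Weg20} and for all elements in type $\widetilde A_n$ \cite{Weg26a}. We prove the conjecture and find its exact range of validity.

\begin{theorem}\label{thm:Main}
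Let $(W,S)$ be a Coxeter system of finite rank. The two invariants are complete for every element of $W$ if and only if every irreducible component of $W$ is finite or affine.
\end{theorem}

So Theorem \ref{thm:WY} cannot be extended to all elements of all Coxeter groups. It does have the following extension, in which the product may be, for instance, the identity or a reflection.

\begin{theorem}\label{thm:Par}
In any Coxeter group of finite rank, the two invariants are complete for every conjugate of a product of pairwise distinct simple reflections.
\end{theorem}

We do not decide whether they are complete for the quasi-Coxeter elements of an arbitrary Coxeter group.

Our main tool, Proposition \ref{prop:parabolic}, combines the Bruhat graph argument of \cite{BDSW14,WY19} with Dyer's algorithm for canonical generators \cite{Dye90}. It applies to elements of proper parabolic subgroups. An element of a Weyl group need not lie in such a subgroup, but a suitable lift to the affine Weyl group does. This use of vertex stabilizers is modelled on Borel--de Siebenthal theory. The affine case then becomes a question about symplectic transvections, of the kind studied for vanishing lattices \cite{Jan83}. Some of the cited results on exceptional groups \cite{BGRW17,DPR13} use a computer; we need no further machine calculation.

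\section{The proof}

We call a tuple of reflections \defn{full} if it generates $W$. For a list $R=(r_1,\ldots,r_k)$ of reflections we abbreviate
\[
(X;R)=(X,r_1,r_1,\ldots,r_k,r_k).
\]
If $A$ and $B$ are consecutive blocks of a tuple, with products $a$ and $b$, then
\begin{equation}\label{eq:block}
(A,B)\sim(aBa^{-1},A)\sim(B,b^{-1}Ab).
\end{equation}
In particular a pair $(r,r)$ can be moved anywhere without changing any entry. Moving it behind an entry $t$ and using $(t,r,r)\sim(trt,trt,t)$ gives the following rule from \cite{LR16,WY19}:
\begin{equation}\label{eq:pair}
(X;r)\sim(X;hrh^{-1})\qquad\text{for all }h\in\langle X\rangle.
\end{equation}

We use these results of Dyer \cite[Section 3]{Dye90}, \cite[Theorem 1.4]{Dye91}. A reflection subgroup $H$ is a Coxeter group with canonical generators $\chi(H)$ and reflections $H\cap T$, and relations in its Bruhat order also hold in the Bruhat order of $W$. If a set $T'\subseteq T$ generates $H$, then every reflection of $H$ is $H$-conjugate to an element of $T'$. Moreover $T'=\chi(H)$ if and only if $\chi(\langle t,t'\rangle)=\{t,t'\}$ for all distinct $t,t'\in T'$.

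We also use Berger's theorem \cite{Ber11} that the two invariants are complete for all elements of a finite dihedral group.

\subsection{Reduction to a parabolic subgroup}

The name (F) below is taken from \cite{Weg26b}.

\begin{Definition}
Two full factorizations $X,Y$ of $w$ have a \defn{common reduction} if $X\sim(Z;R)$ and $Y\sim(Z;R')$ for some full tuple $Z$. The group $W$ has \defn{property (R)} if any two full factorizations of the same element have a common reduction. It has \defn{property (F)} if any two full factorizations of the same element with the same multiset of conjugacy classes are equivalent.
\end{Definition}

\begin{Lemma}\label{lem:formal}
\begin{enumerate}[(a)]
\item Two tuples with a common reduction and the same multiset of conjugacy classes are equivalent. Thus (R) implies (F).
\item If all reflections are conjugate, then (F) implies (R).
\item Both properties pass to direct products.
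\item Let $(X_1;R)$ and $(Y_1;R')$ be full, where $R$ and $R'$ have the same underlying set and $\langle X_1\rangle=\langle Y_1\rangle=H$. If $X_1,Y_1$ have a common reduction in $H$, then $(X_1;R),(Y_1;R')$ have one in $W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from \eqref{eq:pair}. For (b), add pairs to the shorter tuple and apply (F). For (c), sort the entries by factors. For (d), let $Z$ be a common reduction in $H$ and let $R_0$ list the elements of $R$ once each. Then $(Z;R_0)$ is a common reduction in $W$.
\end{proof}

The next lemma is implicit in the proof of \cite[Lemma 2.3]{WY19}. We write $W_J=\langle J\rangle$ for $J\subseteq S$.

\begin{Lemma}\label{lem:bruhat}
Every reflection factorization of $w\in W_J$ is equivalent to some $(Z;R)$, where $Z$ has at most $\ell_S(w)$ entries, all in $W_J$.
\end{Lemma}

\begin{proof}
If a tuple in the orbit has two equal entries, move them to the end and use induction on the length. Otherwise the orbit contains a tuple whose partial products increase strictly in the Bruhat order (\cite[proof of Lemma 2.3]{WY19}, \cite[Section 3]{WY21}). These partial products lie below $w$, hence in $W_J$.
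\end{proof}

\begin{Lemma}\label{lem:dihedral}
Let $r\ne r'$ be reflections and $\chi(\langle r,r'\rangle)=\{a,b\}$. Then $(r,r,r',r')\sim(a,a,b,b)$. If $r'=a$, then also $(a,r,r)\sim(a,b,b)$.
\end{Lemma}

\begin{proof}
All generating pairs of reflections of a dihedral group have the same multiset of conjugacy classes, so the finite case follows from Berger's theorem. In the infinite case, view the group as generated by the reflections of the line in the integers. The generating pairs are the pairs of consecutive integers, and both claims follow from \eqref{eq:pair}.
\end{proof}

\begin{Proposition}\label{prop:parabolic}
Let $X$ be a full factorization of $w\in W_J$. Then $X\sim(Z;R)$, where $\langle Z\rangle=W_J$ and the underlying set of $R$ is $S\setminus J$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:bruhat} we have $X\sim(Z;R)$ with $Z$ in $W_J$ and $R$ in $T\setminus W_J$, since pairs lying in $W_J$ can be absorbed into $Z$. Choose such a tuple with $\sum_{r\in R}\ell_S(r)$ minimal, and put $H=\langle Z\rangle$. We check Dyer's criterion for $\chi(H)\cup R$. It holds for two elements of $\chi(H)$. For the other cases, note that if $H'$ is a dihedral reflection subgroup with $\chi(H')=\{a,b\}$, then every other reflection of $H'$ lies strictly above both $a$ and $b$ in the Bruhat order.

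Let $r\neq r'$ be in $R$ and suppose that $\chi(\langle r,r'\rangle)=\{a,b\}\ne\{r,r'\}$. Then $\ell_S(a)+\ell_S(b)<\ell_S(r)+\ell_S(r')$. By Lemma \ref{lem:dihedral} we may replace $r,r'$ by $a,b$, which contradicts minimality.

Let $t\in\chi(H)$ and $r\in R$. If $t$ were not a canonical generator of $\langle t,r\rangle$, both canonical generators would lie below $t$, hence in $W_J$, and so would $r$. Thus $\chi(\langle t,r\rangle)=\{t,b\}$ for some $b$. Choose $h\in H$ such that $hth^{-1}$ is an entry of $Z$. By \eqref{eq:pair} we may replace $r$ by $hrh^{-1}$. Lemma \ref{lem:dihedral}, conjugated by $h$ and applied next to the entry $hth^{-1}$, replaces this by $hbh^{-1}$. Then \eqref{eq:pair} replaces it by $b$. Minimality forces $r=b$.

Hence $\chi(H)\cup R=\chi(W)=S$. So $\chi(H)=J$, and $R$ has underlying set $S\setminus J$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:Par}}]
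We may assume $w=s_1\cdots s_k$, where $J=\{s_1,\ldots,s_k\}\subseteq S$ has $k$ elements. By \cite[Lemma 2.1 and Theorem 1.3]{BDSW14}, $w$ has reflection length $k$ and its reduced reflection factorizations form one orbit. By Lemma \ref{lem:bruhat}, every factorization of $w$ is therefore equivalent to some $(s_1,\ldots,s_k;R)$.

Let $X,Y$ be factorizations of $w$ with the same invariants, generating $H$. Then $J\subseteq H$, so $J\subseteq\chi(H)$, and we may replace $W$ by $H$. Apply Proposition \ref{prop:parabolic} to $X$ and $Y$. The two resulting tuples in $W_J$ have the common reduction $(s_1,\ldots,s_k)$. Lemma \ref{lem:formal}(d),(a) gives $X\sim Y$.
\end{proof}

\subsection{Lifts to the affine Weyl group}\label{sec:lifts}

Let $W$ be the Weyl group of an irreducible reduced root system $\Phi$ of rank $n$ in a Euclidean space $V$. We give long roots squared length $2$, and call all roots long if there is only one length. Then $\alpha^\vee=\varepsilon_\alpha\alpha$, where $\varepsilon_\alpha=1$ for long roots and $\varepsilon_\alpha=p\in\{2,3\}$ for short roots. Put $p=1$ if there are no short roots. Let $Q\supseteq Q^\vee$ be the root and coroot lattices, and let $P^\vee$ and $P$ be their respective duals.

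The affine Weyl group $\Wt=Q^\vee\rtimes W$ has the reflections $s_{\alpha,k}(x)=s_\alpha(x)+k\alpha^\vee$ for $\alpha\in\Phi$ and $k\in\ZZ$. We call $\alpha$ the \defn{direction} and $k$ the \defn{level}. We have $s_{-\alpha,-k}=s_{\alpha,k}$ and
\begin{equation}\label{eq:conj}
s_{\alpha,k}s_{\beta,l}s_{\alpha,k}=s_{s_\alpha\beta,\;l-k(\beta,\alpha^\vee)}.
\end{equation}
Every irreducible affine Coxeter group arises in this way, and $W$ is a standard parabolic subgroup of $\Wt$.

Fix a full factorization $X=(s_{\alpha_1},\ldots,s_{\alpha_m})$ of $w\in W$. Put $\varepsilon_i=\varepsilon_{\alpha_i}$, $w_i=s_{\alpha_1}\cdots s_{\alpha_i}$ and $\beta_i=w_{i-1}\alpha_i$. The \defn{lifts} of $X$ are the tuples
\[
X(u)=(s_{\alpha_1,u_1},\ldots,s_{\alpha_m,u_m}),\qquad u\in\ZZ^m.
\]
The product of $X(u)$ is $x\mapsto wx+\lambda(u)$, where $\lambda(u)=\sum_iu_i\beta_i^\vee$. Both the $s_{\alpha_i}$ and the $s_{\beta_i}$ generate $W$. Hence the $\alpha_i$ span $Q$, and $\lambda\colon\ZZ^m\to Q^\vee$ is surjective. Let $K=\ker\lambda$.

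For $y\in P^\vee$ put $\partial y=((\alpha_i,y))_i$. All entries of $X(\partial y)$ fix $y$, so $\lambda(\partial y)=(1-w)y$. For a prime $q$ define the subgroup
\[
N_q=\partial P^\vee+\{u\in\ZZ^m : q\mid\varepsilon_iu_i\text{ for all }i\}.
\]

\begin{Lemma}\label{lem:generate}
If $u\notin N_q$ for all primes $q$, then $X(u)$ generates $\Wt$.
\end{Lemma}

\begin{proof}
The group $G=\langle X(u)\rangle$ is a discrete reflection group with linear part $W$. It has a special point $y$, that is, a point lying on a reflecting hyperplane of $G$ of every direction \cite[V.3.10]{Bou68}. Thus $y\in P^\vee$. The levels of the reflections of $G$ with direction $\alpha$ form a coset $(\alpha,y)+n_\alpha\ZZ$, where $n_\alpha\geq0$ depends only on the length of $\alpha$. If $\alpha$ is long and $\beta$ is short, then \eqref{eq:conj}, applied to two adjacent simple roots of these lengths, gives $n_\beta\mid n_\alpha\mid pn_\beta$. So if $G\neq\Wt$, then $n_\alpha\ne1$ for long $\alpha$. A prime $q$ dividing this number divides $\varepsilon_\gamma n_\gamma$ for all roots $\gamma$, and hence $u\in N_q$.
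\end{proof}

\begin{Lemma}\label{lem:lift}
Suppose that $w$ fixes no nonzero vector. Let $X$ and $Y$ be full factorizations of $w$, each of length at least $n+2$, and each with more long entries than there are long simple roots. Then $X$ and $Y$ have lifts which generate $\Wt$ and have the same product.
\end{Lemma}

\begin{proof}
We first consider $X$. Since the $\alpha_i$ span $Q$, the group $M=\ZZ^m/\partial P^\vee$ is free of rank $m-n\ge2$. Since $1-w$ is invertible, $K$ embeds in $M$, with some finite index $h$.

We have $N_q\ne\ZZ^m$ for all $q$. For $q\ne p$ this holds because $\ZZ^m/N_q=M/qM$. For $q=p$, the quotient $\ZZ^m/N_p$ is obtained from the $\mathbb F_p$-space of long coordinates by factoring out the image of $P^\vee$. The dimension of that image is at most the number of long simple roots, because these span $Q^\vee$ modulo $pQ$.

Call $q$ critical if $K\subseteq N_q$. Then $q\mid ph$, and $\lambda(N_q)$ is a proper subgroup of $Q^\vee$ containing $qQ^\vee$. Define the critical primes of $Y$ in the same way. A group is never the union of two proper subgroups. So by the Chinese remainder theorem there is $\mu\in Q^\vee$ outside all the subgroups $\lambda(N_q)$ belonging to critical primes of $X$ or $Y$.

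Now the coset $\lambda^{-1}(\mu)$ of $K$ is contained in no $N_q$. By the Chinese remainder theorem it contains an element $u$ with $u\notin N_q$ for all $q\mid ph$. Let $(a_1,a_2,\ldots)$ be the coordinates of its image in $M$. We may add any element of $phM$ to this image without affecting $\lambda(u)=\mu$ or the conditions at the primes dividing $ph$. First arrange $a_1\ne0$. Then arrange $a_2\equiv1$ modulo every prime that divides $a_1$ but not $ph$. Now $u\notin N_q$ for all $q$, and Lemma \ref{lem:generate} applies. The same argument works for $Y$.
\end{proof}

\subsection{Finite groups}

Let $W$ be finite of rank $n$. An element is \defn{quasi-Coxeter} if it has a full reduced factorization. We use the following results.
\begin{enumerate}[(i)]
\item A reflection factorization is reduced if and only if its roots are linearly independent. The reflection length of $w$ is the codimension of its fixed space \cite[Lemmas 2 and 3]{Car72}.
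\item Every reflection factorization is equivalent to some $(Z;R)$ with $Z$ reduced \cite[Corollary 1.4]{LR16}.
\item If a reduced factorization of $w$ generates a parabolic subgroup, then all reduced factorizations of $w$ are equivalent \cite[Theorem 1.1]{BGRW17}.
\end{enumerate}

The groups $H_3$ and $H_4$ have no affine version and need a separate argument. Write $H_2=I_2(5)$. By \cite[Tables 8 and 9]{DPR13}, the proper reflection subgroups of full rank have type $A_1^3$ in $H_3$, and types
\[
A_1^4,\quad A_1H_3,\quad H_2^2,\quad A_2^2,\quad A_4,\quad D_4
\]
in $H_4$. A reflection subgroup of $H_4$ of rank at most $3$ is parabolic unless it has type $A_1^3$.

\begin{Lemma}\label{lem:H}
Let $W$ have type $H_3$ or $H_4$. Suppose that $w$ fixes no nonzero vector and is not quasi-Coxeter. Then there is a reflection $t$ such that every full factorization of $w$ is equivalent to some $(X',t)$ with $X'$ full.
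\end{Lemma}

\begin{proof}
For a reduced factorization $(t_1,\ldots,t_n)$ of $w$ put $H=\langle t_1,\ldots,t_n\rangle$ and $L=\langle t_1,\ldots,t_{n-1}\rangle$. Call it \emph{good} if $w=-1$ or if $(H,L)$ has one of the types
\[
(A_1H_3,H_3),\quad(H_2^2,A_1H_2),\quad(A_2^2,A_1A_2),\quad(A_4,A_3),\quad(D_4,A_3).
\]

\emph{Step 1: every reduced factorization of $w$ is equivalent to a good one.} If $H$ has type $A_1^n$, then $w=-1$. Otherwise we use \eqref{eq:block} to move one entry to the end without changing the others. For $A_1H_3$ we take the entry in the factor $A_1$. For $H_2^2$ and $A_2^2$ any entry will do. For $A_4$ and $D_4$ we take an entry whose removal leaves the non-commutation graph connected.

\emph{Step 2: if $(t_1,\ldots,t_n)$ is good and $(t_1,\ldots,t_n;R)$ is full, then the latter is equivalent to some $(X',t_n)$ with $X'$ full.} It suffices to achieve $\langle L,R\rangle=W$ by means of \eqref{eq:pair}.

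Let $w=-1$. The roots of $t_1,\ldots,t_{n-1}$ span the $(-1)$-eigenspace of $-t_n$, so $t_n$ commutes with the other entries. Any entry can be moved to the end, so the $t_i$ commute pairwise. If $\langle L,R\rangle$ had rank $n-1$, it would commute with $t_n$, and $W$ would be reducible. So it has rank $n$ and contains $n-1$ commuting reflections. It is therefore $W$ or has type $A_1^n$, $A_1H_3$ or $D_4$. In each case it contains $-1$, hence $t_n$, and so it equals $W$.

Let $w\ne-1$, and choose $r\in R\setminus H$. Then $r$ centralizes no irreducible factor of $H$. Otherwise its root would lie in the span of the other factor, which is parabolic, giving $r\in H$. Let $x\in H$ be a reflection not commuting with $r$, where we require $x\in L$ if $H$ has type $A_1H_3$. There is $h\in H$ such that $hxh^{-1}\in L$ and $L_h=\langle L,hrh^{-1}\rangle$ is irreducible:
\begin{itemize}
\item For $A_1H_3$ take $h=1$.
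\item For $A_4$ and $D_4$ take any $h$ with $hxh^{-1}\in L$.
\item For $H_2^2$ and $A_2^2$ let $t'$ generate the factor $A_1$ of $L$, and choose $h$ in the factor of $H$ containing $t'$. If $x$ lies in that factor, require $hxh^{-1}=t'$. If not, require that $hrh^{-1}$ does not commute with $t'$.
\end{itemize}
As $L$ is parabolic, $L_h$ has rank $4$. If $L_h=W$ for some $x$, we are done by \eqref{eq:pair}. Otherwise every $L_h$ has type $A_4$ or $D_4$. Then $H$ has type $A_2^2$, $A_4$ or $D_4$, and $rx$ has order $2$ or $3$ for every reflection $x\in H$. So the roots of $\langle H,r\rangle$, scaled to squared length $2$, have integral inner products. This irreducible group thus has type $A_4$ or $D_4$, and it properly contains $H$. That is impossible, since none of the orders $36,120,192$ divides another.

\emph{Step 3: every full tuple $X$, whatever its product, is equivalent to one that ends in any prescribed reflection.} If $X$ has length $n$, this follows from (i) and (iii). If $X$ is longer, it suffices by induction to find $X\sim(X',r)$ with $X'$ full. If the product fixes a nonzero vector, it lies in a proper parabolic subgroup, and Proposition \ref{prop:parabolic} gives an equivalent tuple ending in a pair. If the product is quasi-Coxeter, (ii) does the same. In both cases the last entry is redundant. In the remaining case use (ii) and Steps 1 and 2.

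\emph{Step 4.} Fix a good factorization $(t_1,\ldots,t_n)$ of $w$ and put $t=t_n$. By Step 3 and (ii), every full factorization of $w$ is equivalent to some $(t_1',\ldots,t_{n-1}',t;R)$. If $w\neq-1$, then $L$ is parabolic, so $\langle t_1',\ldots,t_{n-1}'\rangle=L$ by (iii). Hence $(t_1',\ldots,t_{n-1}',t)$ is good, and Step 2 applies.
\end{proof}

Call the types $F_4$ and $I_2(2k)$ with $k\ge3$ \defn{excluded}. Inspection of the diagrams shows the following. If a proper standard parabolic subgroup of an irreducible finite or affine group has a component of excluded type, then it is $F_4$ inside $\widetilde F_4$ or $G_2$ inside $\widetilde G_2$.

\begin{Proposition}\label{prop:finite}
Every irreducible finite Coxeter group has property (F). It has property (R) unless its type is excluded.
\end{Proposition}

\begin{proof}
We use induction on $|W|$. Rank one is trivial, and the dihedral groups other than $B_2$ are covered by Berger's theorem and Lemma \ref{lem:formal}(b). For the remaining groups, let $X,Y$ be full factorizations of $w$. In type $F_4$ assume also that they have the same multiset of conjugacy classes. We show by a second induction, on the sum of their lengths, that they have a common reduction.

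\emph{Case 1: $w$ fixes a nonzero vector.} After conjugation, $w\in W_J$ with $J\ne S$. The group $W_J$ has property (R) by the first induction. Apply Proposition \ref{prop:parabolic} and Lemma \ref{lem:formal}(d).

\emph{Case 2: $w$ is quasi-Coxeter.} By (ii) and (iii), any reduced factorization of $w$ is a common reduction.

\emph{Case 3: neither holds, and $W$ has type $H_3$ or $H_4$.} By Lemma \ref{lem:H} we have $X\sim(X',t)$ and $Y\sim(Y',t)$ with $X',Y'$ full. As $wt$ fixes a nonzero vector, $X'$ and $Y'$ have a common reduction $Z$ by Case 1. Then $(Z,t)$ is a common reduction of $X$ and $Y$.

\emph{Case 4: neither holds, and $W$ is a Weyl group.} By (i) and parity, both tuples have length at least $n+2$. We choose $\Phi$ so that Lemma \ref{lem:lift} applies. In the simply laced types there is nothing to check. In type $F_4$, one of the two classes occurs more than twice in both tuples, and we let it be the long one. In type $B_n$ we let $\pm e_i\pm e_j$ be the long roots. The images of the long entries generate the symmetric group $\mathfrak S_n$. If there were only $n-1$ of them, the image of $w$ would be an $n$-cycle. Having no fixed vector, $w$ would then be a negative $n$-cycle, hence conjugate to a Coxeter element, contrary to our assumption.

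So $X$ and $Y$ have lifts which generate $\Wt$ and have the same product. This product has a fixed point, since $1-w$ is invertible. Hence, for a suitable choice of the fundamental alcove, it lies in a maximal standard parabolic subgroup $\Wt_J$. Apply Proposition \ref{prop:parabolic} in $\Wt$ and project to $W$. We obtain
\[
X\sim(X_1;s,\ldots,s),\qquad Y\sim(Y_1;s,\ldots,s).
\]
Here $s$ is the image of the simple reflection outside $J$, both lists are nonempty, and both $X_1$ and $Y_1$ generate the isomorphic image $H$ of $\Wt_J$.

If $H\ne W$, then $H$ has no component of excluded type, so it has property (R) by the first induction. If $H=W$, absorb all pairs but one into $X_1$, and likewise for $Y_1$. The second induction then gives a common reduction of $X_1$ and $Y_1$. In both cases Lemma \ref{lem:formal}(d) finishes the proof.
\end{proof}

\subsection{Affine groups}

We return to the notation of Section \ref{sec:lifts}. A \defn{parallel pair} of direction $\alpha$ and \defn{width} $d$ is a block $(s_{\alpha,k},s_{\alpha,k+d})$. Its product is the translation by $-d\alpha^\vee$. To \defn{shift} it by $c$ means to replace $k$ by $k+c$. A Hurwitz move inside the pair shifts it by $\pm d$, and conjugation by the translation by $\mu$ shifts it by $(\alpha,\mu)$.

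\begin{Lemma}\label{lem:two}
Let $A,B$ be parallel pairs with directions $\beta,\alpha$ and widths $c,d$. Shifting $B$ by $c(\alpha,\beta^\vee)$ does not change the orbit of $(A,B)$.
\end{Lemma}

\begin{proof}
We may assume $c\neq0$. Consider the group of all $(x,y)\in\ZZ^2$ such that shifting $A$ by $x$ and $B$ by $y$ preserves the orbit, whatever the levels are. It contains $(c,0)$ and $(0,d)$. Applying \eqref{eq:block} twice conjugates each block by the product of the other, so it also contains $(d(\beta,\alpha^\vee),c(\alpha,\beta^\vee))$. Write $c/d=c'/d'$ in lowest terms, with $(c',d')=(1,0)$ if $d=0$. As $c'd=d'c$, the group contains $(0,c'c(\alpha,\beta^\vee))$ and $(0,d'c(\alpha,\beta^\vee))$. Hence it contains $(0,c(\alpha,\beta^\vee))$.
\end{proof}

\begin{Lemma}\label{lem:shift}
Suppose that a lift of a full tuple has the form $(Z,D_1,\ldots,D_l)$, where $D_i$ is a parallel pair of direction $\gamma_i$ and width $d_i$. Let $i\ne j$, and let $\gamma$ be a root of the same length as $\gamma_i$. Then shifting $D_j$ by $d_i(\gamma^\vee,\gamma_j)$ does not change the orbit.
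\end{Lemma}

\begin{proof}
Moving $D_j$ to the end conjugates the later pairs by a translation which does not depend on the levels of $D_j$. So assume $j=l$. Let $W'$ be generated by the linear parts of the entries outside $D_i$ and $D_l$.

By \eqref{eq:block}, the pair $D_i$ can pass an entry $z$ in either direction, staying unchanged and preserving the linear part of $z$. It can also pass by $(z,D_i)\sim(zD_iz,z)$. So for every $g\in W'$, the entries before $D_l$ can be transformed to end in a parallel pair of direction $g\gamma_i$ and width $d_i$. Apply Lemma \ref{lem:two} and undo the transformation. This shifts $D_l$ by $d_i(g\gamma_i^\vee,\gamma_l)$.

Let $\Lambda$ be the lattice spanned by $W'\gamma_i^\vee$, and write $(\Lambda,\gamma_l)=c\ZZ$. We have shown that $D_l$ can be shifted by $d_ic$. The lattice $\Lambda+cQ^\vee$ is stable under $W'$, $s_{\gamma_i}$ and $s_{\gamma_l}$, hence under $W$. So it contains $\gamma^\vee$, and $c$ divides $(\gamma^\vee,\gamma_l)$.
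\end{proof}

We say that $\Phi$ has \defn{type $C$} if it is $C_n$ for some $n\geq1$, including $C_1=A_1$ and $C_2=B_2$. Put $\kappa=2$ in type $C$ and $\kappa=1$ otherwise. In type $C$ we have $(\alpha,Q^\vee)=2\ZZ$ for long $\alpha$. So the parity of the level of a long reflection is invariant under conjugation, and a tuple generating $\Wt$ has long entries of both parities. The following observation is similar to one used in \cite{Weg26b} for type $B$.

\begin{Lemma}\label{lem:transport}
In type $C$, suppose that the images of the short entries of a tuple generate $\mathfrak S_n=W/\{\pm1\}^n$. Then Hurwitz moves can turn any two given long entries into a parallel pair.
\end{Lemma}

\begin{proof}
Moving a long entry $t$ past other entries, in either of the two ways, changes neither their images in $\mathfrak S_n$ nor, up to sign, the directions of the other long entries. The move $(z,t)\sim(ztz,z)$ applies the image of $z$ to the coordinate axis of $t$. So $t$ can be given any long direction and any position.
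\end{proof}

Let $e_1,\ldots,e_m$ be the standard basis of $\ZZ^m$. Let $f$ be the unique bilinear form on $\ZZ^m$ with
\[
f(e_i,e_j)=0\ \text{ for }i>j,\qquad f(u,v)+f(v,u)=(\lambda(u),\lambda(v)).
\]
This is the usual Seifert form of the tuple. It is integral, it is alternating on $K$, and
\begin{equation}\label{eq:f}
f(u,e_j)=\varepsilon_ju_j+(z_{j-1},\beta_j^\vee),\qquad\text{where }z_j=\sum_{i\le j}u_i\beta_i^\vee.
\end{equation}
If $\alpha_i=\alpha_{i+1}$, then $\beta_{i+1}=-\beta_i$. So $e_i+e_{i+1}\in K$ and
\begin{equation}\label{eq:fpair}
f(u,e_i+e_{i+1})=\varepsilon_i(u_{i+1}-u_i).
\end{equation}

By \eqref{eq:conj}, a braid maps the lifts of $X$ linearly to the lifts of its image, and it preserves $\lambda$. It also preserves $f$. Indeed, $\sigma_i$ replaces the basis vectors $e_i,e_{i+1}$ by $e_{i+1},e_i+ce_{i+1}$, where $c=(\alpha_{i+1},\alpha_i^\vee)$, and
\[
f(e_i+ce_{i+1},e_{i+1})=(\beta_i^\vee,\beta_{i+1}^\vee)+c\varepsilon_{i+1}=0.
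\]
Changing the sign of a root $\alpha_i$ preserves $f$ as well. Put
\[
K'=\{v\in K:\kappa\mid v_i\text{ whenever }\alpha_i\text{ is long}\},\qquad\omega=f/\kappa.
\]
Braids preserve the condition defining $K'$.

\begin{Proposition}\label{prop:transvection}
Suppose that $X(u)$ generates $\Wt$. Then
\begin{enumerate}[(a)]
\item for $v\in K'$ we have $\omega(u,v)\in\ZZ$, and $X(u+c\,\omega(u,v)v)\sim X(u)$ for all $c\in\ZZ$;
\item $\omega(u,K')=\ZZ$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) The product of $X(v)$ is $w$, which lies in the standard parabolic subgroup $W$ of $\Wt$. By Lemma \ref{lem:bruhat}, some braid transforms $X(v)$ into $(Z;s_{\gamma_1,k_1},\ldots,s_{\gamma_l,k_l})$, where all levels in $Z$ are zero. The same braid transforms $X(u)$ into a tuple $(Z',D_1,\ldots,D_l)$, where $D_i$ is a parallel pair of direction $\gamma_i$ and some width $d_i$. Adding $v$ to $u$ shifts each $D_i$ by $k_i$. We have $\kappa\mid k_i$ for long $\gamma_i$, so \eqref{eq:fpair} gives
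\[
\omega(u,v)=\sum_i\kappa^{-1}\varepsilon_{\gamma_i}k_id_i\in\ZZ.
\]

It suffices to show that, for all $i$ and $j$, the pair $D_j$ can be shifted by $ad_i$, where $a=\kappa^{-1}\varepsilon_{\gamma_i}k_ik_j\in\ZZ$. For $i=j$ this is clear. For $i\ne j$, Lemma \ref{lem:shift} allows a shift by $bd_i$, where $b$ is the greatest common divisor of the numbers $(\gamma^\vee,\gamma_j)$ for $\gamma$ of the same length as $\gamma_i$. We have $b=1$ except in the following cases.
\begin{itemize}
\item $\gamma_i$ is short and $\gamma_j$ is long. Then $b=p$, which divides $a=pk_i(k_j/\kappa)$.
\item Both are long and $\Phi$ has type $C$. Then $b=2$, and $a=k_ik_j/2$ is even.
\item Both are short and $\Phi=B_n$ with $n\ge3$. Then $b=2$ and $a=2k_ik_j$.
\item Both are short and $\Phi=C_2$. Then $b=2$.
\end{itemize}
Only the last case needs more. There the entries outside $D_j$ include the short pair $D_i$ and long entries of both parities. Move $D_j$ to the end. By Lemma \ref{lem:transport}, the other entries can be transformed to end in a long parallel pair of odd width $d$. Lemma \ref{lem:two} then allows $D_j$ to be shifted by $d$. Together with the shift by $2d_i$, this gives the shift by $d_i$.

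(b) Suppose that a prime $q$ divides all $\omega(u,v)$ with $v\in K'$. If $q=\kappa=2$, use Lemma \ref{lem:transport} to obtain a long parallel pair of odd width, in positions $i$ and $i+1$ say. Then $\omega(u,2e_i+2e_{i+1})$ is odd by \eqref{eq:fpair}, a contradiction.

Otherwise $q$ divides $f(u,v)$ for all $v\in K$, since $\kappa K\subseteq K'$. As $\lambda$ is surjective, there is $y\in P$ with $f(u,v)\equiv(y,\lambda(v))\pmod q$ for all $v\in\ZZ^m$. Put $y_j=w_j^{-1}(y-z_j)\in P$, so that $y_0=y$ and $y_j=s_{\alpha_j,u_j}(y_{j-1})$. By \eqref{eq:f} we have $\varepsilon_ju_j\equiv(y_{j-1},\alpha_j^\vee)\pmod q$. Hence
\[
y_j-y_{j-1}=\bigl(\varepsilon_ju_j-(y_{j-1},\alpha_j^\vee)\bigr)\alpha_j\in qQ.
\]
So every entry of $X(u)$ fixes the class of $y$ in $P/qQ$, and therefore all of $\Wt$ does. This gives $Q^\vee\subseteq qQ$, which is false for a long simple root.
\end{proof}

\begin{Proposition}\label{prop:affine}
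Every irreducible affine Coxeter group has property (F).
\end{Proposition}

\begin{proof}
Consider two tuples which generate $\Wt$ and have the same product $\tilde w$ and the same multiset of conjugacy classes.

Suppose first that $\tilde w$ has finite order. We may assume that it lies in a maximal standard parabolic subgroup $\Wt_J$. Let $s$ be the simple reflection outside $J$. By Proposition \ref{prop:parabolic}, the tuples are equivalent to $(X_1;s,\ldots,s)$ and $(Y_1;s,\ldots,s)$, where $X_1$ and $Y_1$ generate $\Wt_J$. If $\Wt_J$ has no component of excluded type, we conclude by Proposition \ref{prop:finite} and Lemma \ref{lem:formal}.

Otherwise $\Wt_J$ has type $F_4$ or $G_2$. Then $s$ is conjugate to an element of $J$, and the two classes of reflections of $\Wt_J$ remain distinct in $\Wt$. By \eqref{eq:pair}, all pairs but one can be conjugated into $\Wt_J$ and absorbed into $X_1$, and likewise for $Y_1$. Property (F) of $\Wt_J$ then gives $X_1\sim Y_1$.

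Now let $\tilde w$ have infinite order. By Proposition \ref{prop:finite} we may assume that the two tuples are lifts $X(u)$ and $X(u')$ of the same tuple $X$, so that $u'-u\in K$. In type $C$, take any two long positions. Bring their entries together by a braid as in Lemma \ref{lem:transport}, apply one Hurwitz move to the pair, and undo the braid. This fixes $X$ and interchanges the parities at the two positions, leaving the other long parities unchanged. As the multisets of classes agree, we may therefore assume $u'-u\in K'$.

Since $\tilde w$ has no fixed point, $\lambda(u)\notin(1-w)V$. So there is $y\in\kappa P^\vee$ with $wy=y$ and $(y,\lambda(u))<0$. Put $\delta=\partial y\in K'$. For the lift $\delta$ we have $z_j=y-w_jy$, so \eqref{eq:f} gives $f(\delta,x)=(y,\lambda(x))$ for all $x\in\ZZ^m$. Hence $f(x,\delta)=-(y,\lambda(x))$. Thus $\omega(K',\delta)=0$, and $\omega(\,\cdot\,,\delta)$ takes a constant value $g\geq1$ on $u+K'$.

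Write $u_1\approx u_2$ for $X(u_1)\sim X(u_2)$. The next three steps apply to every element $u$ of our coset of $K'$ for which $X(u)$ generates $\Wt$. They use Proposition \ref{prop:transvection} and the fact that $\omega$ is alternating on $K'$.

\emph{Step 1: $u\approx u\pm\delta$.} Choose $v\in K'$ with $\omega(u,v)=1$. The moves along $v+\delta$, $v$ and $\delta$ give
\[
u\approx u+(1+g)(v+\delta)\approx u+(1+g)\delta\approx u+\delta.
\]
The same calculation works for $-\delta$.

\emph{Step 2: $u\approx u+gx$ for all $x\in K'$.} Put $a=\omega(u,x)$. The move along $x+\delta$, Step 1 and the move along $x$ give
\[
u\approx u+(a+g)(x+\delta)\approx u+(a+g)x\approx u+gx.
\]

\emph{Step 3.} Let $q$ be a prime, and let $q^k>1$ be the largest power of $q$ dividing $g$. Choose an integer $\eta$ with $\eta\equiv1\pmod{q^k}$ and $\eta\equiv0\pmod{g/q^k}$. If $x\in K'$ and $q\nmid\omega(u,x)$, then $c\,\omega(u,x)\equiv\eta\pmod g$ for some $c$. So $u\approx u+\eta x$ by Step 2.

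For $x=u'-u$ the same conclusion holds even if $q\mid\omega(u,x)$. Indeed, $K'$ is not the union of two proper subgroups, so there is $v\in K'$ such that $q$ divides neither $\omega(u,v)$ nor $\omega(u',v)$. Then
\[
\omega(u+\eta v,x-v)\equiv\omega(u,x)-\omega(u',v)\not\equiv0\pmod q.
\]
Two applications of the first case give $u\approx u+\eta v\approx u+\eta x$.

Thus we can make $u$ congruent to $u'$ modulo $q^kK'$ without changing it modulo $(g/q^k)K'$. Doing this for each prime dividing $g$, and then using Step 2, gives $u\approx u'$.
\end{proof}

\subsection{The remaining groups}

\begin{Proposition}\label{prop:counter}
Let $U=\langle a,b,c\mid a^2,b^2,c^2\rangle$ and let $N\ge3$ be odd. Put $z=(ab)^2c$ and $y_j=(ab)^ja$. The tuples
\[
X_j=(a,\ b,\ c,\ zy_jz^{-1},\ zy_{j-N}z^{-1}),\qquad0\le j<N,
\]
are full and have the same product and the same multiset of conjugacy classes. They are pairwise inequivalent.
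\end{Proposition}

\begin{proof}
We have $y_jy_{j-N}=(ab)^N$. Since $N$ is odd, one of these two reflections is conjugate to $a$ and the other to $b$. This proves the first assertion.

Let $U_5=\langle x_1,\ldots,x_5\mid x_i^2\rangle=D*E$, where $D=\langle x_1,x_2\rangle$ and $E=\langle x_3,x_4,x_5\rangle$. Let $\gamma$ be an entry of a tuple in the orbit of $(x_1,\ldots,x_5)$. We claim that every $D$-syllable in the normal form of $\gamma$ is a reflection or $(x_1x_2)^{\pm1}$.

To see this, view the $x_i$ as the images of the standard generators of the fundamental group of a disc with five punctures, based on the boundary. Braids act by homeomorphisms of this disc, so $\gamma$ is represented by a simple loop. Let $\rho$ be an arc from the base point to the boundary which separates the first two punctures from the others. Choose the loop to cross $\rho$ as few times as possible. Then $\rho$ cuts it into arcs lying alternately on the two sides. Each arc, closed up along $\rho$, is a simple closed curve. It encloses at least one puncture, since otherwise an innermost bigon could be removed. Hence its image in $U_5$ is nontrivial, even after abelianization, and these images are the syllables of $\gamma$. On the side of $D$, such a curve encloses one puncture and gives a reflection, or encloses both and gives $(x_1x_2)^{\pm1}$. This proves the claim.

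Let $\varphi\colon U_5\to U$ send $(x_1,\ldots,x_5)$ to $X_j$. Put $g=(ab)^2$ and $G=\langle y_j,y_{j-N}\rangle$. Write $\gamma$ in normal form in $D*\langle x_3\rangle*\langle x_4,x_5\rangle$. The map $\varphi$ identifies $D$ with $\langle a,b\rangle$, sends $x_3$ to $c$, and sends a syllable in $\langle x_4,x_5\rangle$ to $gcycg^{-1}$ with $y\in G\setminus\{1\}$. In the resulting word, two consecutive letters $c$ are separated either by such a $y$ or by one of
\[
h,\qquad hg,\qquad g^{-1}h,\qquad g^{-1}hg.
\]
Here $h$ is a $D$-syllable of $\gamma$, or $h=1$ in one of the two middle cases. By the claim none of these elements is trivial, so no letter $c$ cancels. Therefore, if $\gamma\notin\langle x_1,x_2,x_3\rangle$, the normal form of $\varphi(\gamma)$ in $\langle a,b\rangle*\langle c\rangle$ contains $cyc$ for some $y\in G\setminus\{1\}$.

Every tuple in the orbit of $(x_1,\ldots,x_5)$ generates $U_5$, so it has such an entry $\gamma$. Hence every tuple equivalent to $X_j$ has an entry containing $cyc$ with $y\in G\setminus\{1\}$. For $i\ne j$ the tuple $X_i$ has no such entry, since $y_i,y_{i-N}\notin G$.
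\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:Main}}]
Suppose that all components of $W$ are finite or affine. Then $W$ is a discrete Euclidean reflection group, and so is every reflection subgroup $H$. The components of $H$ are thus again finite or affine \cite[V.3 and VI.2]{Bou68}. By Propositions \ref{prop:finite} and \ref{prop:affine} and Lemma \ref{lem:formal}(c), every such $H$ has property (F). This says that the two invariants are complete for all elements of $W$.

Conversely, suppose that some component is infinite and not affine. By a theorem of Edgar \cite{Edg13}, such a group contains a universal reflection subgroup of rank three. So there are reflections $a,b,c$ in $W$ which generate a copy of $U$, and Proposition \ref{prop:counter} gives inequivalent factorizations of one element with the same invariants.
\end{proof}

\begin{corollary}
Let $W$ be an irreducible finite or affine Coxeter group whose edge labels are all odd. Then the full reflection factorizations of a given element and a given length form at most one Hurwitz orbit.
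\end{corollary}

\begin{proof}
Such a group has a single conjugacy class of reflections, so Theorem \ref{thm:Main} applies to any two of these factorizations.
\end{proof}

\end{document}
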